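# The SU(N) Casson–Lin invariants of all links

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Boden–Harper invariant $h_{N,a}(L)$ for every $N$, every link $L\subset S^3$ and every allowable labelling $a$. It vanishes if three or more labels are nonzero. Otherwise it equals $(N!)^{n-2}(-\mathrm{lk})^{N-1}$, where $n$ is the number of components and $\mathrm{lk}$ is the linking number of the two components with nonzero label. For $n=2$ this proves a conjecture of Boden and Harper, with the sign determined. We also extend $|h_{N,a}|$ to links in all closed oriented 3-manifolds and compute it there.

## 1. Introduction

Fix $N\ge2$. Put $G=SU(N)$, $\bar G=PU(N)$, $\mathfrak g=su(N)$, $d=N^2-1$ and $\omega=e^{2\pi i/N}$. Let $C\subset G$ be the conjugacy class with characteristic polynomial $t^N+(-1)^N$. It is a full flag manifold. A tuple of *labels* $a\in(\mathbb Z/N)^n$ is *allowable* if its entries sum to zero and generate $\mathbb Z/N$. At least two labels are then nonzero.

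Let $L=\ell_1\cup\dots\cup\ell_n\subset S^3$ be an oriented link. Boden and Harper [BH] use a braid presentation to define an integer $h_{N,a}(L)$. It is a signed count of projective $SU(N)$ representations of the link group with meridians in $C$ and cocycle prescribed by $a$. Their main theorem says that $h_{N,a}(L)$ is an invariant of the labelled link. We recall the definition in §6.

### Previous results

* For $N=n=2$, Harper and Saveliev [HS1] proved $h_{2,(1,1)}=\pm\mathrm{lk}(\ell_1,\ell_2)$. Boden and Herald [BHe] showed that the sign is minus. A Floer-theoretic version for homology spheres is in [HS2].
* For general $N$, [BH] shows that the Hopf link has invariant $\pm1$. It also proves vanishing for certain labellings of chain links and split links.
* Boden and Harper conjectured that $h_{N,a}=\mathrm{lk}(\ell_1,\ell_2)^{N-1}$ for two-component links. They raised the questions of link homotopy invariance, of a relation with higher linking numbers, and of an extension to homology spheres.
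* Two related counts are known to be homological. Cappell and Miller [CM] count extensions of an irreducible $SU(N)$ representation from a boundary subsurface over a 3-manifold, and obtain the $(N-1)$-st power of the order of a relative cohomology group. Daemi, Iida and Scaduto [DIS] show that the framed $U(N)$ instanton homology of a rational homology sphere has Euler characteristic $|H_1|^{N-1}$.

To my knowledge the conjecture was open for every $N\ge3$, and no general formula had been proposed for $n\ge3$.

### New results

We use the orientation conventions of [BH], as spelled out in [BHe].

**Theorem A.** *Let $L\subset S^3$ be an oriented $n$-component link and let $a$ be allowable.*

1. *If at least three labels are nonzero, then $h_{N,a}(L)=0$.*
2. *If $a_i$ and $a_j$ are the only nonzero labels, then*
$$h_{N,a}(L)=(N!)^{\,n-2}\,\bigl(-\mathrm{lk}(\ell_i,\ell_j)\bigr)^{N-1}.$$

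So the conjecture holds as stated for odd $N$. For even $N$ it holds with the minus sign already present for $N=2$. Every $h_{N,a}$ is a link homotopy invariant, and none detects higher linking numbers.

In §7 we define the corresponding count for a link in any closed connected oriented 3-manifold $Y$, using a Heegaard splitting of its exterior.

**Theorem B.** *The absolute value of this count is an invariant of $(Y,L,a)$, and equals $|h_{N,a}(L)|$ when $Y=S^3$. It is zero if at least three labels are nonzero. If only $a_i$ and $a_j$ are nonzero, it is*
$$(N!)^{\,n-2}\,\bigl|H_1(Y\smallsetminus\ell_j;\mathbb Z)/\langle[\ell_i]\rangle\bigr|^{N-1},$$
*where the order of an infinite group is read as $0$.*

Both theorems follow from Theorem C in §2, which concerns a cycle in the character variety of a closed surface.

With two nonzero labels, the count reduces to the degree of a word map, as in [CM]. That reduction needs two labels that are units modulo $N$. In general there may be none. For $N=30$ and $a=(2,3,25)$, not even a partial sum of labels is a unit. The main new ingredient is a proof that the cycle is rationally null-homologous whenever three labels are nonzero. In the principal case we collapse the cycle through stable bundles on a surface with long necks.

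Homology and cohomology have rational coefficients unless stated otherwise.

## 2. A cycle in the character variety

Let $T\subset G$ be the diagonal torus and fix $D\in C\cap T$. For $b\in\mathbb Z/N$ put
$$K(b)=\{(A,B)\in C\times G:\ [A,B]=\omega^b\}.$$
Taking determinants on an invariant subspace gives:

$(*)$ If $[A,B]=\omega^b$ and $A,B$ preserve a subspace of dimension $q$, then $qb=0$ in $\mathbb Z/N$.

Let $m$ be the order of $b$ and let $g=N/m$. The fibre of $K(b)\to C=G/T$ over $D$ is a coset $\Theta_bT$. Here $\Theta_b\in G$ is a monomial matrix permuting the coordinate lines in $g$ cycles of length $m$. We take $\Theta_0=1$. The cycles give a decomposition $\mathbb C^N=W_1\oplus\dots\oplus W_g$ preserved by $D$ and $\Theta_b$. Let $T_b$ be the identity component of the group of matrices in $G$ that are scalar on each $W_i$. It is a torus of dimension $g-1$.

**Lemma 1.** *(a) $K(b)$ is a closed connected orientable manifold of dimension $d$. The map*
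$$G/T_b\times T_b\to K(b),\qquad (hT_b,t)\mapsto(hDh^{-1},\,h\Theta_bth^{-1})$$
*is a finite covering, equivariant for the action of $G$ on the first factor. For $b=0$ it is a diffeomorphism.*

*(b) If $b$ is a unit, then $K(b)$ contains every pair in $G^2$ with commutator $\omega^b$, and it is a single free $\bar G$-orbit.*

*Proof.* (a) We have $K(b)=G\times_T\Theta_bT$, which gives the first claim. The displayed map is a map of bundles over $G/T$. On fibres it is a translate of the homomorphism
$$T/T_b\times T_b\to T,\qquad (s,t)\mapsto \Theta_b^{-1}s\Theta_bs^{-1}t .$$
This is a finite covering, because $\operatorname{Lie}T$ is the direct sum of the image of $\mathrm{Ad}\,\Theta_b^{-1}-1$ and its kernel $\operatorname{Lie}T_b$. For $b=0$ it is the identity of $T$.

(b) If $[A,B]=\omega^b$, the spectrum of $A$ is invariant under all $N$-th roots of unity, so $A\in C$. By $(*)$ the pair is irreducible. Thus $\bar G$ acts freely on the connected $d$-manifold $K(b)$, which must be one orbit. ∎

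Fix an allowable $a$ and an integer $k\ge n$. Let
$$\Pi=\Bigl\langle\alpha_1,\beta_1,\dots,\alpha_k,\beta_k\ \Big|\ \prod[\alpha_j,\beta_j]\Bigr\rangle,\qquad R=\operatorname{Hom}(\Pi,G)\subset G^{2k},$$
with coordinates $(A_j,B_j)$. A product of commutators is a submersion to $G$ at every irreducible tuple. So the irreducible part $R^*$ is an oriented manifold, and $M=R^*/\bar G$ is an oriented manifold of dimension $(2k-2)d$.

We use the Narasimhan–Seshadri theorem [NS] (see also [AB, §§7–8]). For any complex structure on the surface, $\rho\mapsto E_\rho$ is a homeomorphism from $M$ to the moduli space of stable bundles of rank $N$ with trivial determinant. Here $E_\rho$ is the flat bundle with holonomy $\rho$, and the moduli space has the quotient topology from the space of $\bar\partial$-operators. This moduli space is connected.

For $j\le n$ put $K_j=K(a_j)$. For $j>n$ put $a_j=0$ and $K_j=\{\zeta_j\}\times G$, where $\zeta_j$ is any central element. Define
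$$\Lambda=K_1\times\dots\times K_k\subset R .$$
By $(*)$ and allowability, $\Lambda\subset R^*$. Hence $\bar\Lambda=\Lambda/\bar G$ is a closed connected orientable submanifold of $M$ of half dimension. Fix an orientation of it.

A homomorphism $\varphi:\Pi\to F_k$ to the free group of rank $k$ induces $\varphi^*:G^k\to R$. Since $G^k$ is compact, the induced map $(\varphi^*)^{-1}(R^*)/\bar G\to M$ is proper. Its domain is an oriented manifold of dimension $(k-1)d$. Let $I(\varphi)\in\mathbb Z$ be its intersection number with $\bar\Lambda$. This number depends on $\bar\Lambda$ only through its rational homology class in $M$.

**Theorem C.**

1. *If at least three labels are nonzero, then $[\bar\Lambda]=0$ in $H_{(k-1)d}(M;\mathbb Q)$. Hence $I(\varphi)=0$ for all $\varphi$.*
2. *Suppose only $a_1$ and $a_2$ are nonzero. Let $\det\varphi$ be the determinant of the classes of $\varphi(\alpha_1),\varphi(\beta_1),\varphi(\alpha_3),\dots,\varphi(\alpha_k)$ in $H_1(F_k;\mathbb Z)=\mathbb Z^k$. Then*
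$$I(\varphi)=\pm(N!)^{n-2}(\det\varphi)^{N-1},$$
*with a sign independent of $\varphi$.*

In proving part 1 we may reorder the factors $K_j$. Indeed, with $c=[A,B]$, the substitution
$$(A,B,A',B')\mapsto(cA'c^{-1},cB'c^{-1},A,B)$$
on adjacent pairs induces a diffeomorphism of $M$. On $\Lambda$ it swaps the two factors, since $c$ is central there.

## 3. Two nonzero labels

*Proof of Theorem C(2).* Here $a_2=-a_1$ is a unit. Let $p:R\to G^{2k-2}$ forget $(A_2,B_2)$, and put $Z=K_1\times K_3\times\dots\times K_k$. This lies in the open set $O\subset G^{2k-2}$ of irreducible tuples.

By Lemma 1(b), $p^{-1}(Z)=\Lambda$. The commutator map is a submersion along $K_2$, so $p$ is a submersion along $\Lambda$. Put $\psi=p\circ\varphi^*$. Since $\Lambda$ is connected, $I(\varphi)$ equals, up to a fixed sign, the intersection number of $Z/\bar G$ with the proper map
$$\bar\psi:\psi^{-1}(O)/\bar G\to O/\bar G .$$

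Fix $z\in K_1$ and put $Z_0=\{z\}\times K_3\times\dots\times K_k$. By Lemma 1(b), $Z_0\to Z/\bar G$ is a diffeomorphism. The map $\psi^{-1}(O)\to O$ is the pullback of $\bar\psi$ along $O\to O/\bar G$. So, up to a fixed sign, $I(\varphi)$ is the intersection number of $\psi:G^k\to G^{2k-2}$ with $Z_0$. This is a homological intersection number in a closed manifold.

Use the parametrization of $K(0)$ in Lemma 1(a), and move $D$ to $1$ along a path in $T$. This homotopes the inclusion $K(0)\subset G^2$ to
$$G/T\times T\to G^2,\qquad (hT,t)\mapsto(1,hth^{-1}).$$
The Weyl map $G/T\times T\to G$ has degree $\pm N!$. Hence $[K(0)]=\pm N!\,[\{1\}\times G]$.

It follows that $[Z_0]$ is $\pm(N!)^{n-2}$ times the class of a fibre of the projection to the coordinates $(A_1,B_1,A_3,\dots,A_k)$. Thus $I(\varphi)$ is $\pm(N!)^{n-2}$ times the degree of the map $G^k\to G^k$ given by the words $\varphi(\alpha_1),\varphi(\beta_1),\varphi(\alpha_3),\dots,\varphi(\alpha_k)$.

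This degree is $(\det\varphi)^{N-1}$, by the argument of [GR]. Namely, $H^*(G)$ is an exterior algebra on $N-1$ primitive classes of odd degree. The word map acts on the $k$ copies of each such class by its matrix of exponent sums. ∎

## 4. Vanishing: a dichotomy and the paired case

Let $m_j$ be the order of $a_j$ in $\mathbb Z/N$. Form a graph whose vertices are the $j$ with $a_j\neq0$, joining $i$ and $j$ when $\gcd(m_i,m_j)>1$. For each connected component $J$,
$$\sum_{j\in J}a_j=0. \tag{1}$$
Indeed, this sum and the sum of the remaining labels are negatives of each other and have coprime orders. In particular $|J|\ge2$. So if at least three labels are nonzero, one of the following holds:

* **(I)** some component has at least three vertices;
* **(II)** there are $r\ge2$ components, each with exactly two vertices.

We treat (II) here and (I) in §5.

For $r\geq2$ and a unit $b$, let $R_b\subset G^{2r}$ be the set where $\prod_{j\le r}[A_j,B_j]=\omega^b$. The group $\bar G$ acts freely on it, and $M_b=R_b/\bar G$ is a closed oriented manifold. Each point of $R_b$ defines a flat $\bar G$-bundle on the surface $\Sigma_r$ of genus $r$. Together these give a universal $\bar G$-bundle $\mathcal U$ on $M_b\times\Sigma_r$. We use the following theorem.

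**Theorem (Atiyah–Bott [AB, §9]).** *The ring $H^*(M_b;\mathbb Q)$ is generated by the slant products $c(\mathcal U)/\gamma$, for $c\in H^*(B\bar G)$ and $\gamma\in H_*(\Sigma_r)$.*

*Proof of Theorem C(1) in case (II).* Reorder so that $1,\dots,r$ lie in distinct components. By (1) and allowability, $m_1,\dots,m_r$ are pairwise coprime with product $N$. So $b=a_1+\dots+a_r$ is a unit. Put $K=K_1\times\dots\times K_r\subset R_b$ and $\bar K=K/\bar G$. We first show that $[\bar K]=0$ in $H_*(M_b)$.

The $\bar G$-representations given by points of $K$ factor through the free product of $r$ copies of $\mathbb Z^2$. So over $\bar K$, the bundle $\mathcal U$ is pulled back along the map pinching $\Sigma_r$ to a wedge of $r$ tori. Over the $j$-th torus it comes from an equivariant family parametrized by $K_j$ alone. Every homology class of the wedge is a sum of classes of the tori. By the Atiyah–Bott theorem, the image of
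$$H^*(M_b)\to H^*(\bar K)=H^*_G(K)$$
therefore lies in the subring generated by the images of the rings $H_G^*(K_j)$.

By Lemma 1(a), $\bar K$ is finitely covered by
$$\mathcal B\times\prod_{j\le r}T_{a_j},\qquad \mathcal B=\Bigl(\prod_{j\le r}G/T_{a_j}\Bigr)\Big/G .$$
The stabilizers of the action defining $\mathcal B$ are central, because the points of $K$ are irreducible. They all equal the intersection of the centre with all the $T_{a_j}$. So $\mathcal B$ is a closed connected orientable manifold.

Let $\mathcal P=H^*(\prod BT_{a_j})$. We have
$$H_G^*(G/T_{a_j}\times T_{a_j})=H^*(BT_{a_j})\otimes H^*(T_{a_j}).$$
So classes from $M_b$ pull back into $\operatorname{im}\bigl(\mathcal P\to H^*(\mathcal B)\bigr)\otimes H^*(\prod T_{a_j})$. It suffices to show that the image of $\mathcal P$ does not contain the top class of $\mathcal B$.

Rationally, $\mathcal B$ is the homotopy fibre product of the spaces $BT_{a_j}$ over $BG$. By the standard model of a pullback [FHT, §15], $H^*(\mathcal B)$ is the Koszul homology algebra $\bigoplus_i\mathcal H_i$ of the $(r-1)(N-1)$ differences of Chern classes
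$$c_q^{(j)}-c_q^{(1)}\in\mathcal P,\qquad 2\le q\le N,\quad 2\le j\le r.$$
The image of $\mathcal P$ is $\mathcal H_0$.

Suppose the top class lies in $\mathcal H_0$. The ideal $\bigoplus_{i>0}\mathcal H_i$ is then zero in top degree, so it is zero by Poincaré duality. The differences above are therefore a regular sequence in $\mathcal P$. This is impossible, because the number of variables of the polynomial ring $\mathcal P$ is
$$\sum_{j\le r}\Bigl(\frac N{m_j}-1\Bigr)\le \frac r2(N-2)<(r-1)(N-1).$$
Hence $[\bar K]=0$.

Finally, $(R_b\times K_{r+1}\times\dots\times K_k)/\bar G$ is a closed oriented submanifold of $M$. It fibres over $M_b$, and $\bar\Lambda$ is the preimage of $\bar K$. The Poincaré dual of $\bar\Lambda$ in this submanifold is the pullback of the Poincaré dual of $\bar K$, which is zero. ∎

## 5. Vanishing: collapsing the cycle

We now treat case (I). The idea is to split a stable bundle on one handle of the surface into two summands. The other handles keep the bundle on the whole surface stable. After the splitting, a circle of gluing parameters no longer changes the bundle, so the cycle drops in dimension.

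We use the standard fact that tensor products and exterior powers of semistable bundles on a compact Riemann surface are semistable.

### 5.1. Gluing bundles

Let $S_1,\dots,S_k$ be Riemann surfaces of genus one, with coordinate discs $\{|z_j|\le1\}$ centred at points $p_j$. Let $S_0=\mathbb P^1$, with $k$ disjoint coordinate discs $\{|z_j'|\le1\}$ centred at points $p_j'$. For $0<\tau<1$, remove the open discs and insert the necks
$$\{z_jz_j'=\tau,\ |z_j|\le 1,\ |z_j'|\le1\}.$$
The result is a Riemann surface $\Sigma_\tau$ of genus $k$.

A *framed bundle* on $S_j$ is a holomorphic bundle with a holomorphic frame near each marked disc. Framed bundles $E_0,\dots,E_k$ of equal rank glue, through trivial bundles on the necks, to a bundle $\#E_j$ on $\Sigma_\tau$. Gluing adds degrees and commutes with tensor products and exterior powers. Unless stated otherwise, $E_0$ is the trivial bundle with its standard frame.

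A family of framed bundles is *continuous* if, locally in the parameter, it is given by a $C^\infty$-continuous family of $\bar\partial$-operators on a fixed smooth bundle, for all of which a fixed frame is holomorphic.

The next lemma is a form of the familiar semicontinuity argument for degenerations to nodal curves.

**Lemma 2.** *Let $E_1,\dots,E_k$ be continuous families of framed bundles of equal rank over a compact metric parameter space. Suppose that, for every parameter, all line subbundles of $E_j$ have degree at most $\delta_j\in\mathbb Z$. Then for all sufficiently small $\tau$ and every parameter, all line subbundles of $\#E_j$ have degree at most $\delta=\sum\delta_j$.*

*Proof.* Fix framed line bundles $L_j$ of degree $-\delta_j$ on $S_j$ for $j\geq1$, and $L_0$ of degree $-1$ on $S_0$. Every line bundle of degree $-\delta-1$ on $\Sigma_\tau$ is $\#L_j$ tensored with a flat unitary line bundle. A flat line bundle has trivial holonomy on separating curves. So it is glued from framed flat line bundles $\chi_j$ with $\chi_0$ trivial, and these form a compact family. Put $E_j'=E_j\otimes L_j\otimes\chi_j$.

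Suppose the lemma fails. A line bundle of degree greater than $\delta$ has a subsheaf of degree $\delta+1$. So there are $\tau_\nu\to0$, a sequence of parameters (now including the $\chi_j$), and nonzero holomorphic sections $s_\nu$ of $\#E_j'$ on $\Sigma_{\tau_\nu}$. We may assume the parameters converge.

Choose fixed Hermitian metrics making the frames orthonormal, and normalize $\max|s_\nu|=1$. By the maximum principle on the necks, the maximum is attained on one of the $S_j$ outside its open discs. By elliptic estimates, a subsequence converges on compact subsets of the punctured surfaces to holomorphic sections $s^j$ of the limit bundles $E_j'$. These are bounded, so they extend over the punctures. They are not all zero.

The averages of $s_\nu$ over the two boundary circles of a neck agree, since both equal the constant Laurent coefficient. In the limit, $s^j(p_j)=s^0(p_j')$ in the given frames.

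Now $E_0'$ is a sum of copies of $\mathcal O(-1)$, so $s^0=0$. Hence some $s^j$ with $j\ge1$ is nonzero and vanishes at $p_j$. It generates a line subbundle of $E_j$ of degree at least $\delta_j+1$, a contradiction. ∎

### 5.2. The bundles belonging to points of $\Lambda$

Identify $\Pi$ with $\pi_1(\Sigma_\tau)$ so that $\alpha_j,\beta_j$ generate $\pi_1(S_j\smallsetminus p_j)$, with commutator the loop around $p_j$. A pair $(A,B)\in K_j$ gives a flat bundle on $S_j\smallsetminus p_j$ with holonomy $\omega^{a_j}$ around $p_j$.

Fix a unitary line bundle with connection $\mathcal L_j$ on $S_j\smallsetminus p_j$ that is flat near the punctured disc and has holonomy $\omega^{-a_j}$ around $p_j$. Its total curvature $\frac{i}{2\pi}\int F$ is $e_j/N$, where $e_j$ can be any integer with $e_j\equiv\pm a_j \pmod N$. The sign is fixed by orientations and is the same for all $j$. Choose the $e_j$ so that
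$$e_1+\dots+e_k=0 .$$

The tensor product of the flat bundle with $\mathcal L_j$ has a parallel frame on the punctured disc, given by the standard basis at the base point. It therefore extends to a framed bundle $E_j(A,B)$ on $S_j$. This bundle has the following properties.

* It has degree $e_j$ and depends continuously on $(A,B)$.
* It is semistable, since it has a unitary connection with scalar curvature form.
* Its framed determinant is independent of $(A,B)$.
* Each $h\in G$ induces an isomorphism $E_j(A,B)\to E_j(hAh^{-1},hBh^{-1})$, equal to the constant matrix $h$ in the frames.

Since $\sum a_j=0$, the $\mathcal L_j$ extend flatly over the genus-zero part of $\Sigma_\tau$. This gives a line bundle $\mathcal L$ of degree $\sum e_j/N=0$. For $\rho=(A_j,B_j)_j\in\Lambda$, the bundle $E_\rho\otimes\mathcal L$ is flat with trivial holonomy on the genus-zero part. Hence
$$\#E_j(A_j,B_j)\cong E_\rho\otimes\mathcal L. \tag{2}$$

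### 5.3. A numerical inequality

Let $J$ be a component of the graph with $|J|\ge3$. Reorder so that $1\in J$ and $m=m_1$ is the largest $m_j$ with $j\in J$. For $0<q<N$ put
$$\delta_1(q)=\Bigl\lfloor \frac{qe_1}N+\frac1m\Bigr\rfloor,\qquad \delta_j(q)=\Bigl\lfloor\frac{qe_j}N\Bigr\rfloor\quad(j\ge2).$$

**Lemma 3.** $\sum_j\delta_j(q)\le-1$.

*Proof.* Let $x_j\in\frac1{m_j}\mathbb Z$ be the fractional part of $qe_j/N$. Then $\sum_j\lfloor qe_j/N\rfloor=-\sum_jx_j$. The integer $\sum_j x_j$ is positive because the labels generate $\mathbb Z/N$. This proves the lemma unless $x_1=1-1/m$. In that case $q$ is prime to $m$, and we must show $\sum_j x_j\ge2$.

By (1), $\sum_{j\in J}x_j$ is a positive integer. Suppose it equals $1$. Then $\sum_{j\in J\smallsetminus\{1\}}x_j=1/m$, and each nonzero term is at least $1/m_j\ge1/m$. So exactly one term $x_i$ is nonzero, and $m_i=m$.

For each $j\in J\smallsetminus\{1,i\}$ we then have $m_j\mid q$, so $m_j$ is prime to $m$. No such $j$ is joined to $1$ or to $i$. This contradicts the facts that $J$ is connected and $|J|\ge3$. ∎

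### 5.4. Proof of Theorem C(1) in case (I)

Put $b=a_1$, $g=N/m$ and $\Lambda'=K_2\times\dots\times K_k$. Let subgroups of $G$ act on $T_b\times\Lambda'$ by conjugation on $\Lambda'$ only. By Lemma 1(a),
$$\theta_0:\ \mathcal Y=(T_b\times\Lambda')/T_b\longrightarrow\bar\Lambda,\qquad [t,x]\mapsto[(D,\Theta_bt),x]$$
is a finite covering by a closed connected oriented manifold. It suffices to show that $(\theta_0)_*[\mathcal Y]=0$ in $H_*(M)$.

**Step 1: deforming one block.** The decomposition $\mathbb C^N=\bigoplus W_i$ gives a decomposition of framed bundles
$$E_1(D,\Theta_bt)=\bigoplus_{i=1}^gV_i\otimes\chi(t_i).$$
Here $t_i$ is the scalar by which $t$ acts on $W_i$, and $\chi(t_i)$ is the framed flat line bundle with holonomies $(1,t_i)$. Each $V_i$ is unitary and projectively flat, of rank $m$ and degree $e=e_1/g$. We have $\gcd(e,m)=1$.

Choose integers $m',e'$ with $0<m'<m$ and $e'm-em'=1$. Put $m''=m-m'$ and $e''=e-e'$. Then
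$$\frac{e'}{m'}=\frac em+\frac1{mm'},\qquad \frac{e''}{m''}<\frac em. \tag{3}$$
Choose framed semistable bundles $F',F''$ on $S_1$ of ranks $m',m''$ and degrees $e',e''$. They exist by [A].

We claim that there is a continuous path $V^s$, $0\le s\le1$, of framed bundles with $V^0=V_1$ and $V^1=F'\oplus F''$, such that $V^s$ is semistable for $s<1$.

The two end bundles have equal rank and degree, so they are smoothly isomorphic. Since $GL_m(\mathbb C)$ is connected, the isomorphism can be chosen to match the frames near the disc. Let $\bar\partial_0,\bar\partial_1$ be the resulting operators on one smooth bundle. For $u\in\mathbb C$, let $V(u)$ be the framed bundle defined by $(1-u)\bar\partial_0+u\bar\partial_1$.

The flat unitary bundle $\operatorname{End}V_1$ on the torus is a sum of flat line bundles. So for a generic flat line bundle $\chi$, the bundle $V_1\otimes V_1^*\otimes\chi$ has no cohomology. By the analytic Fredholm theorem, the $\bar\partial$-operator of $V(u)\otimes V_1^*\otimes\chi$ is invertible for $u$ outside a closed discrete subset of $\mathbb C$. For such $u$ the bundle $V(u)$ is semistable: a subbundle of larger slope would give a nonzero section by Riemann–Roch. A path from $0$ to $1$ avoiding the discrete set, except at its endpoint, proves the claim.

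Define
$$E_1(s,t)=\bigl(V^s\otimes\chi(t_1)\bigr)\oplus\bigoplus_{i\ge2}V_i\otimes\chi(t_i).$$
For $x=(A_j,B_j)_{j\ge2}\in\Lambda'$, let $\mathcal E(s,t,x)$ be the bundle glued from $E_1(s,t)$ and the $E_j(A_j,B_j)$. It has degree zero.

**Step 2: the glued bundles are stable.** Fix $0<q<N$. For $j\ge2$, the bundle $\bigwedge^qE_j$ is semistable of slope $qe_j/N$. So its line subbundles have degree at most $\delta_j(q)$. The same reasoning gives the bound $\delta_1(q)$ for $\bigwedge^qE_1(s,t)$ when $s<1$.

For $s=1$, the bundle $\bigwedge^qE_1(1,t)$ is a direct sum of tensor products of exterior powers of the semistable summands of $E_1(1,t)$. Each such product is semistable. It involves $\bigwedge^{q'}F'$ for some $q'\le m'$, so by (3) its slope is at most
$$\frac{qe}m+\frac{q'}{mm'}\le\frac{qe_1}N+\frac1m .$$
So the bound $\delta_1(q)$ holds for $s=1$ too.

Apply Lemma 2 to these exterior powers, for each $q$, over the compact space $[0,1]\times T_b\times\Lambda'$. By Lemma 3, for small $\tau$ every line subbundle of every $\bigwedge^q\mathcal E(s,t,x)$ has negative degree. The determinant of a rank $q$ subbundle of $\mathcal E(s,t,x)$ is such a line subbundle. Hence all the $\mathcal E(s,t,x)$ are stable. Fix such a $\tau$.

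**Step 3: a homotopy in $M$.** Since $\det t=1$, the line bundle $\det\mathcal E(s,t,x)$ depends only on $s$. By (2) it is $\mathcal L^N$ at $s=0$. The $N$-th power map of $\operatorname{Pic}^0(\Sigma_\tau)$ is a covering. So there is a path $\mathcal L(s)$ starting at $\mathcal L$ with $\mathcal L(s)^N\cong\det\mathcal E(s,t,x)$. By the Narasimhan–Seshadri theorem, the bundles $\mathcal E(s,t,x)\otimes\mathcal L(s)^{-1}$ define a continuous map
$$[0,1]\times T_b\times\Lambda'\to M.$$

Suppose $E_1(s,t)$ has an automorphism equal to a constant matrix $h\in G$ in its frame. Combine it with $h$ on the trivial bundle over $S_0$ and the necks, and with the isomorphisms induced by $h$ on the other $E_j$. This gives an isomorphism
$$\mathcal E(s,t,x)\cong\mathcal E(s,t,hxh^{-1}). \tag{4}$$
This applies to every $h\in T_b$ and every $s$. We therefore obtain a homotopy $\theta_s:\mathcal Y\to M$. By (2) it starts at $\theta_0$.

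**Step 4: the collapse.** At $s=1$, (4) also applies to the circle of matrices that act on $W_1$ by
$$\operatorname{diag}(z^{m''}I_{m'},\,z^{-m'}I_{m''}),\qquad |z|=1,$$
and trivially on the other $W_i$. This circle and $T_b$ generate a torus $T^+\subset G$ of dimension $\dim T_b+1$. The map $\theta_1$ factors through $(T_b\times\Lambda')/T^+$.

If $h\in T^+$ fixes $x$, then (4) is an automorphism of a stable bundle, so $h$ is scalar. Thus $T^+$ acts freely modulo its finite subgroup of scalars. The quotient is a manifold of dimension $\dim\mathcal Y-1$. Hence
$$(\theta_0)_*[\mathcal Y]=(\theta_1)_*[\mathcal Y]=0 .$$
This completes the proof of Theorem C. ∎

## 6. Proof of Theorem A

### 6.1. The definition of $h_{N,a}$

Write $L$ as the closure of a braid $\sigma$ on $k$ strands. Let $\pi$ be its permutation, with cycle $I_j$ corresponding to $\ell_j$. The braid acts on $F_k=\langle x_1,\dots,x_k\rangle$ by $x_i\mapsto w_ix_{\pi(i)}w_i^{-1}$, and it fixes $x_1\cdots x_k$.

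Choose $i_j\in I_j$. Put $\varepsilon_{i_j}=\omega^{a_j}$, and $\varepsilon_i=1$ for all other $i$. This is a compatible tuple in the sense of [BH]. Let $Q=C^k$ and $\mu(X)=X_1\cdots X_k$, and define
$$f:Q\to Q,\qquad f(X)_i=\varepsilon_i\,w_i(X)X_{\pi(i)}w_i(X)^{-1}.$$

Let $H^*$ be the set of irreducible $(X,Y)\in Q\times Q$ with $\mu(X)\mu(Y)^{-1}=1$. By [BH], this equation is regular along $H^*$, and all fixed points of $f$ are irreducible. The irreducible parts of the diagonal $\Delta$ and of the graph of $f$ give submanifolds $\widehat\Delta,\widehat\Gamma$ of $\widehat H=H^*/\bar G$. All three are oriented by the base-fibre rule from orientations of $Q$ and $\mathfrak g$. By definition,
$$h_{N,a}(L)=\langle\widehat\Delta,\widehat\Gamma\rangle_{\widehat H}.$$

### 6.2. Passing to a closed surface

Let $P$ be a disc with $k$ holes and standard loops $x_i$. Let $P'$ be its mirror copy, with loops $y_i$. Glue their outer boundaries, and glue the $i$-th hole of $P'$ to the $\pi(i)$-th hole of $P$. The result is a closed orientable surface $\Sigma$ of genus $k$, with
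$$\pi_1\Sigma=\langle x_i,u_i\mid x_1\cdots x_k=y_1\cdots y_k\rangle,\qquad y_i=u_ix_{\pi(i)}u_i^{-1}.$$
The surface depends only on $\pi$. The braid defines $\varphi_\sigma:\pi_1\Sigma\to F_k$ by $x_i\mapsto x_i$ and $u_i\mapsto w_i$.

We choose standard generators of $\pi_1\Sigma$ as follows. Double the $k$ disjoint standard arcs from the outer boundary of $P$ to its holes. Before the holes are glued, a neighbourhood of the $i$-th doubled arc and its two holes is a pair of pants. Its third boundary circle $c_i$ represents $x_iy_i^{-1}$. The complement of all these pants is a sphere with $k$ holes.

In $\Sigma$, the pants with $i\in I_j$ form a torus with $|I_j|$ holes. In this torus let $\alpha_j$ be the circle $x_{i_j}$, and let $\beta_j$ be the union of the doubled arcs. They meet once, and $\beta_j$ is homologous to $\pm\sum_{i\in I_j}u_i$. Let $\alpha_{n+1},\dots,\alpha_k$ be the curves $c_i$ with $i\notin\{i_1,\dots,i_n\}$. The complement of all these curves is connected and planar. So, suitably oriented and joined to the base point, they extend to a standard generating system. This identifies $\pi_1\Sigma$ with $\Pi$.

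Write $(X,U)\in G^k\times G^k$ for the images of the $x_i$ and $u_i$ under a representation, and put
$$Y_i=\varepsilon_iU_iX_{\pi(i)}U_i^{-1}.$$
The equation $X=Y$ says that each $c_i$ maps to $\varepsilon_i$. Modulo $\alpha_{n+1},\dots,\alpha_k$, the commutator $[\alpha_j,\beta_j]$ is conjugate to $c_{i_j}^{\pm1}$. Also, $C$ is invariant under multiplication by the centre. Therefore
$$\{(X,U): X=Y\in Q\}=\Lambda,$$
where $\Lambda$ is the cycle of §2 for labels $\pm a_j$ and all $\zeta_j=1$. The signs of the labels do not affect the statement of Theorem C.

**Lemma 4.** *We have $h_{N,a}(L)=\pm I(\varphi_\sigma)$ and $\det\varphi_\sigma=\pm\mathrm{lk}(\ell_1,\ell_2)$. For fixed $N$, $a$ and $\pi$, with its cycles numbered, both signs are independent of $\sigma$.*

*Proof.* The map $\Psi:Q\times G^k\to Q\times Q$, $(X,U)\mapsto(X,Y)$, is a submersion with $\Psi^{-1}(\Delta)=\Lambda$. We have $\varphi_\sigma^*(X)=(X,w(X))$, so $\Psi\circ\varphi_\sigma^*|_Q=(\mathrm{id},f)$.

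Let $R^\circ\subset R^*$ be the open set where the tuple $(X,Y)$ is irreducible. It contains all intersections of $\varphi_\sigma^*$ with $\Lambda$, since these come from fixed points of $f$. Put
$$R_Q=R^\circ\cap(Q\times G^k)=\Psi^{-1}(H^*).$$
The equation for $H^*$ is regular, so $R^\circ$ is transverse to $Q\times G^k$. Thus $R_Q$ is a submanifold of $R^\circ$, with normal bundle pulled back from that of $Q\subset G^k$. The map $X\mapsto(X,w(X))$ is therefore transverse to $R_Q$, and its preimage of $R_Q$ is the irreducible part $Q^*$ of $Q$.

So $I(\varphi_\sigma)$ can be computed in $R_Q/\bar G$, as the intersection number of $\varphi_\sigma^*|_{Q^*}$ with $\Psi^{-1}(\Delta)$. Since $\Psi$ is a submersion, this is the intersection number of $\widehat\Gamma$ and $\widehat\Delta$ in $\widehat H$.

It remains to compare orientations. This computation coorients $\Lambda\cap R^\circ$ in $R^\circ$ by $\nu(Q\subset G^k)\oplus\Psi^*\nu(\Delta\subset H^*)$, where $\nu$ denotes a normal bundle. Add $\mathfrak g$, the common normal space of $R^\circ\subset G^{2k}$ and $H^*\subset Q\times Q$. The result is the coorientation of $\Lambda$ in $G^{2k}$ by
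$$\nu(Q\subset G^k)\oplus\Psi^*\nu(\Delta\subset Q\times Q).$$
This is defined on the whole connected manifold $\Lambda$ and does not involve $\sigma$. So it differs from the coorientation used in §2 by one global sign.

For the determinant, the classes $\varphi_\sigma(\alpha_j)$ with $j>n$ are the differences $\pm(x_i-x_{\pi(i)})$ for $i\notin\{i_1,\dots,i_n\}$. The quotient of $\mathbb Z^k$ by them is $H_1(S^3\smallsetminus L;\mathbb Z)$. In this quotient, up to fixed signs, $\varphi_\sigma(\alpha_j)$ is the meridian of $\ell_j$ for $j\le n$, and $\varphi_\sigma(\beta_1)$ is $\sum_{i\in I_1}w_i$. This sum is a longitude of $\ell_1$ for some framing. Its coefficient on the meridian of $\ell_2$ gives the linking number. ∎

Theorem C and Lemma 4 prove Theorem A(1).

For part 2, number the components so that $a_1,a_2$ are the nonzero labels. We obtain
$$h_{N,a}(L)=\eta\,(N!)^{n-2}\,\mathrm{lk}(\ell_1,\ell_2)^{N-1}, \tag{5}$$
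with the same sign $\eta$ for all braids with permutation $\pi$.

### 6.3. The sign

Let $L_0$ be the closure of $\sigma_1^2$ on $n$ strands. It is a Hopf link $\ell_1\cup\ell_2$ with linking number $+1$, together with $n-2$ split unknots. By stabilizing and conjugating, we can present $L_0$ by a braid with the given permutation $\pi$ and the given numbering of its cycles. By (5) and the invariance theorem of [BH], it remains to prove
$$h_{N,a}(L_0)=(-1)^{N-1}(N!)^{n-2}, \tag{6}$$
and we may do so using the braid $\sigma_1^2$.

**The case $n=2$.** Here $f(X)_i=\varepsilon_i\,\mu(X)^{-1}X_i\,\mu(X)$. The fixed set is $K(-a_1)$, a single orbit. At a fixed point $X$, translate tangent vectors to $\mathfrak g$ on the right and consider the complex
$$0\to\mathfrak g\xrightarrow{\ \partial\ }T_XQ\xrightarrow{\,df-1\,}T_XQ\xrightarrow{\ d\mu\ }\mathfrak g\to0. \tag{7}$$
The operators $u=\mathrm{Ad}X_1$ and $v=\mathrm{Ad}X_2$ commute. We have $T_XQ=\operatorname{im}(1-u)\oplus\operatorname{im}(1-v)$, and differentiation gives
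$$\partial\xi=((1-u)\xi,(1-v)\xi),\qquad d\mu(\xi_1,\xi_2)=\xi_1+u\xi_2,\qquad df=(uv)^{-1}(1-\partial\circ d\mu).$$

The matrices $X_1^pX_2^q$ show that each pair of $N$-th roots of unity other than $(1,1)$ occurs exactly once as a joint eigenvalue of $(u,v)$ on $\mathfrak g\otimes\mathbb C$. The complexification of (7) splits accordingly, and each summand is exact:

* If one eigenvalue is $1$, the dimensions are $1,1,1,1$, and $\partial$ and $d\mu$ are isomorphisms.
* Otherwise the dimensions are $1,2,2,1$, and $\partial$ and $d\mu$ are nonzero. The middle map $(uv)^{-1}\bigl((1-uv)-\partial\circ d\mu\bigr)$ is nonzero, because $\partial\circ d\mu$ has rank one and so is not scalar.

So $\widehat\Delta$ and $\widehat\Gamma$ meet transversely in one point. The tangent space of $\widehat\Gamma$ there is $T_XQ/\mathfrak g$, and the normal space of $\widehat\Delta$ is $\ker d\mu$. The intersection sign is the sign of the isomorphism
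$$df-1:\ T_XQ/\mathfrak g\to\ker d\mu$$
times a factor coming from the conventions. That factor arises from reordering summands and from $-1$ acting on $\mathfrak g$. Since $\dim Q$ is even, it depends only on the parity of $d$, and it is $+1$ when $d$ is even. The sign of the isomorphism does not depend on the orientations of $\mathfrak g$ and $T_XQ$, since each occurs twice in (7).

A conjugate pair of nonreal joint eigenvalues gives a complex-linear summand of (7), which contributes $+1$. If $N$ is odd, all summands are of this kind and $d$ is even, so the sign is $+1$.

If $N$ is even, then $d$ is odd, and the remaining joint eigenvalues are $(-1,1)$, $(1,-1)$ and $(-1,-1)$. Their summand is isomorphic to the complex (7) for $N=2$. So the sign is the same as for $N=2$, where it is $-1$ by [BHe]. This proves (6) for $n=2$.

**General $n$.** Now $f$ is the identity on the last $n-2$ factors, and $\widehat\Delta\cap\widehat\Gamma\cong C^{n-2}$. Write $T_XQ=T'\oplus T''$ for the tangent spaces to the first two factors and to the rest. The map $df-1$ factors as
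$$T_XQ/\mathfrak g\twoheadrightarrow T'/\mathfrak g\xrightarrow{\ \cong\ }\ker(d\mu|_{T'})\hookrightarrow\ker d\mu,$$
where the middle map is the one just studied. Its kernel is $T''$, and projection identifies its cokernel with $T''$, which has even dimension. So the intersection is clean, its excess bundle is $T(C^{n-2})$, and its sign is that of the case $n=2$. Therefore
$$h_{N,a}(L_0)=(-1)^{N-1}\chi(C)^{n-2}.$$
Since $\chi(C)=N!$, this proves (6) and Theorem A. ∎

## 7. Links in other 3-manifolds

Let $L$ be an oriented $n$-component link in a closed connected oriented 3-manifold $Y$, with allowable labels $a$. Choose a Heegaard splitting of its exterior into a handlebody of genus $k$ and a compression body containing all the boundary tori.

The compression body is a boundary connected sum of $n$ thickened tori and $k-n$ solid tori. So the Heegaard surface has standard generators in which $\alpha_j,\beta_j$ are a meridian and a longitude of $\ell_j$ for $j\le n$, and $\alpha_j$ bounds a disc in the compression body for $j>n$. Let $\varphi:\Pi\to F_k$ be induced by inclusion into the handlebody. Then
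$$\pi_1(Y\smallsetminus L)=F_k\big/\bigl\langle\!\bigl\langle\,\varphi([\alpha_j,\beta_j])\ (j\le n),\ \ \varphi(\alpha_j)\ (j>n)\,\bigr\rangle\!\bigr\rangle .$$

The number $I(\varphi)$ counts, with signs, conjugacy classes of homomorphisms $F_k\to G$ that send these relators to the scalars $\omega^{a_j}$ and $\zeta_j$ and send the meridians into $C$. These are the projective representations of the link group with the prescribed cocycle and meridional condition. This is the count referred to in Theorem B.

*Proof of Theorem B.* If at least three labels are nonzero, then $I(\varphi)=0$ by Theorem C(1). Otherwise number the components so that $a_1,a_2$ are nonzero. The matrix defining $\det\varphi$ presents the group
$$H_1(Y\smallsetminus L;\mathbb Z)/\langle\alpha_1,\beta_1,\alpha_3,\dots,\alpha_n\rangle=H_1(Y\smallsetminus\ell_2;\mathbb Z)/\langle[\ell_1]\rangle .$$
Theorem C(2) gives the stated formula. In particular, $|I(\varphi)|$ is independent of the splitting, the generators and the $\zeta_j$. For $Y=S^3$ it agrees with $|h_{N,a}(L)|$ by Theorem A. ∎

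## References

[A] M. F. Atiyah, *Vector bundles over an elliptic curve*, Proc. London Math. Soc. (3) 7 (1957), 414–452.

[AB] M. F. Atiyah and R. Bott, *The Yang–Mills equations over Riemann surfaces*, Phil. Trans. R. Soc. Lond. A 308 (1983), 523–615.

[BH] H. U. Boden and E. Harper, *The SU(N) Casson–Lin invariants for links*, Pacific J. Math. 285 (2016), 257–282; arXiv:1506.03730.

[BHe] H. U. Boden and C. M. Herald, *The SU(2) Casson–Lin invariant of the Hopf link*, arXiv:1601.06017.

[CM] S. E. Cappell and E. Y. Miller, *SU(n) and U(n) representations of three-manifolds with boundary*, arXiv:1405.5588.

[DIS] A. Daemi, N. Iida and C. Scaduto, *Rank three instantons, representations and sutures*, arXiv:2402.10448.

[FHT] Y. Félix, S. Halperin and J.-C. Thomas, *Rational Homotopy Theory*, Graduate Texts in Mathematics 205, Springer, 2001.

[GR] M. Gerstenhaber and O. S. Rothaus, *The solution of sets of equations in groups*, Proc. Nat. Acad. Sci. USA 48 (1962), 1531–1533.

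[HS1] E. Harper and N. Saveliev, *A Casson–Lin type invariant for links*, Pacific J. Math. 248 (2010), 139–154.

[HS2] E. Harper and N. Saveliev, *Instanton Floer homology for two-component links*, J. Knot Theory Ramifications 21 (2012), 1250054.

[NS] M. S. Narasimhan and C. S. Seshadri, *Stable and unitary vector bundles on a compact Riemann surface*, Ann. of Math. 82 (1965), 540–567.
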